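\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\CC{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\def\sExt{\mathcal{E}xt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{reconstructing an abelian variety from its extremal generic vanishing sheaves}
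\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian variety of dimension $g\ge 3$ and let $0<d<g$. The generic vanishing sheaves with $d$-dimensional support whose Fourier-Mukai transform has $(g-d)$-dimensional support form an abelian category of finite length. We prove that, up to Fourier duality, this abstract category determines $A$ and, for $d\le g/2$, the supports of all its objects. This settles a conjecture of Y. Chen, who proved the case $d=1$. The main tool is an analogue of the Rouquier isomorphism for these categories.
\end{abstract}

\maketitle

\setlength{\parskip}{.1 in}

\section{introduction}

We study how much of a complex abelian variety $A$, of dimension $g$, is remembered by the sheaves which are as small as the Fourier-Mukai transform allows. A non-zero generic vanishing sheaf $F$ and its transform $\widehat F$, a sheaf on $\widehat A=\mathrm{Pic}^0A$, satisfy
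\[\dim\Supp F+\dim\Supp\widehat F\ge g.\]
Y. Chen (\cite{chen}) calls $F$ \emph{extremal} when equality holds. He shows that the extremal sheaves with $d$-dimensional support form, together with the zero sheaf, an abelian category of finite length. We write it $\E_d(A)$; in his notation it is $\mathsf{EGV}_d(A)$.

Informally, our result is that $A$ can be read off from the abstract category $\E_d(A)$. The classical reconstruction methods do not apply. Gabriel (\cite{gabriel}) recovers a variety from the Serre subcategories of its category of coherent sheaves, but in a category of finite length these are arbitrary sets of simple objects. The derived category does not determine $A$, by Mukai's theorem (\cite{mukai}).

The known results are in \cite{chen}, Theorem D. If $0<d<g$, $0<e<\dim B$ and $\E_d(A)\simeq\E_e(B)$, then $\dim B=g$ and $e\in\{d,g-d\}$. Since the Fourier-Mukai transform gives an equivalence $\Phi_A:\E_d(A)\to\E_{g-d}(\widehat A)$, this reduces the problem to the case $d=e\le g/2$. For $d=1$ and $g\ge3$ Chen proves that every equivalence moves supports by an isomorphism $A\to B$. He conjectures that supports can be recovered for $2\le d\le g/2$ as well (\cite{chen}, Conjecture 6.3). We prove this in the whole range.

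\begin{theoremalpha}\label{main}
Let $A$ and $B$ be abelian varieties of dimension $g$, let $2\le d\le g/2$, and let $\Psi:\E_d(A)\to\E_d(B)$ be a $\CC$-linear equivalence. When $2d=g$, replace $(B,\Psi)$ by $(\widehat B,\Phi_B\circ\Psi)$ if necessary. Then there is a unique isomorphism of varieties $f:A\to B$ such that
\[\Supp\Psi(F)=f(\Supp F)\qquad\hbox{for all }F\in\E_d(A).\]
\end{theoremalpha}

An isomorphism between the underlying varieties of two abelian varieties is a group isomorphism followed by a translation. Hence Theorem \ref{main} and the results of Chen just recalled classify these categories.

\begin{corollaryalpha}\label{cor}
Let $g=\dim A\ge3$, $0<d<g$ and $0<e<\dim B$. The $\CC$-linear categories $\E_d(A)$ and $\E_e(B)$ are equivalent if and only if either $B\cong A$ and $e=d$, or $B\cong\widehat A$ and $e=g-d$.
\end{corollaryalpha}

The self-dual case $2d=g$ is the delicate one. There two supports usually meet, so the vanishing of $\Ext$ groups does not detect incidence, and one has to decide whether $A$ corresponds to $B$ or to $\widehat B$.

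Rouquier (\cite{rouquier}, see also \cite{ps}) proved that a derived equivalence identifies the groups $\mathrm{Aut}^0\times\mathrm{Pic}^0$. Our functor $\Psi$ is not given by a kernel, and a priori it does not respect algebraic families. It does respect formal families (Lemma \ref{families}), and we deduce Theorem \ref{main} from the following formal substitute for Rouquier's theorem.

\begin{theoremalpha}\label{formal}
In the setting of Theorem \ref{main}, and after the same possible replacement, there is an isomorphism $\phi$ from the formal group of $A$ to that of $B$ such that
\[\Supp\Psi(t_aF)=\Supp\Psi(F)+\phi(a)\]
for all $F\in\E_d(A)$ and all points $a$ of the formal group of $A$.
\end{theoremalpha}

The proof of Theorem \ref{formal} is in \S3. We first show that a formal symmetry of $\E_d(B)$ translates all supports. Here self-extensions are used as a linear system, an idea that Chen uses for curves. We then compare the $g$-forms on $\Lie(A\times\widehat A)$ and $\Lie(B\times\widehat B)$ given by Yoneda products. Forms of this type go back to Mumford's work on zero-cycles (\cite{mumford}), and were studied for sheaves in \cite{km}. In \S4 we algebraize $\phi$ by a differential argument, in the spirit of Lie's theory of translation surfaces (see \cite{little}).

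The ground field is $\CC$. From now on $2\le d\le g/2$ and $r=g-d$. We write $Z(F)$ for the support of a sheaf, $[F]$ for its fundamental cycle, and $t_aF$ for its direct image under translation by $a$. The group $G_A=A\times\widehat A$ acts on sheaves by $(a,\alpha)F=t_aF\otimes P_\alpha$. Its Lie algebra is $\g_A=\Lie A\oplus H^1(\OO_A)$.

\section{Preliminary material on extremal sheaves, formal families and convolutions of curves}

\noindent\textbf{Extremal sheaves. }
A coherent sheaf $F$ on $A$ is a generic vanishing sheaf if, for all $i$, the locus $\{\alpha\,|\,H^i(F\otimes P_\alpha)\ne0\}$ has codimension at least $i$ in $\widehat A$. Up to sign, $Z(\widehat F)$ is this locus for $i=0$. We denote convolution by $\star$. The following results of \cite{chen} will be used.

\begin{theorem}\label{chen} (Chen).

\noindent\emph{(a) (Theorems A and 3.3)} $\E_k(A)$ is an abelian subcategory of $\mathrm{Coh}(A)$, closed under extensions. Its non-zero objects are Cohen-Macaulay of pure dimension $k$, and satisfy $\ch(F)=[F]$ in cohomology.

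\noindent\emph{(b) (Theorem B)} The functor $D^b(\E_k(A))\to D^b(A)$ is fully faithful.

\noindent\emph{(c) (Theorem 4.5 and Corollary 4.10)} If $F\in\E_d(A)$ and $H\in\E_{d-1}(A)$, every morphism $F\to H[d-1]$ factors through $G[d-1]$ for some $G\in\E_d(A)$.

\noindent\emph{(d) (Corollary 2.20 and Theorem 2.26)} A line bundle without cohomology on a reduced curve in $A$ belongs to $\E_1(A)$. If $L_1,\dots,L_k\in\E_1(A)$, $k\le g$, and $\dim\bigcap Z(\widehat L_i)\le g-k$, then $L_1\star\dots\star L_k\in\E_k(A)$.
\end{theorem}

\begin{lemma}\label{local}
Let $K\supseteq\CC$ be algebraically closed. Let $F,G$ be coherent sheaves on $A_K$, with $G$ Cohen-Macaulay of pure dimension $k$, and let $W=Z(F)\cap Z(G)$.

\noindent\emph{(a)} $\sExt^q(F,G)$ vanishes near $x$ for $q<k-\dim_xW$.

\noindent\emph{(b)} If $W$ is finite then $\Ext^k(F,G)=\bigoplus_{x\in W}\Hom(F_x,H^k_x(G))$, and all summands are non-zero.

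\noindent\emph{(c)} If moreover $2k=g$ and $F$ is Cohen-Macaulay of pure dimension $k$, the dimension of the summand at $x$ is the intersection multiplicity of $[F]$ and $[G]$ at $x$.
\end{lemma}

\proof Part (a) is the depth criterion for the vanishing of $\Ext$. Part (b) holds because $R\Gamma_xG=H^k_x(G)[-k]$ and $H_x^k(G)$ has non-zero socle. In (c) the module $F_x$ has projective dimension $k$, so $\sExt^k$ is the only non-zero $\sExt$ sheaf, and Serre's formula applies.\endproof

\noindent\textbf{Formal families. }
A \emph{base ring} is a complete local noetherian $\CC$-algebra $(R,\m)$ with residue field $\CC$. If $R$ is a domain, $K$ denotes an algebraic closure of its fraction field. We put $A^\circ(R)=\ker(A(R)\to A(\CC))$. Homomorphisms of formal groups $A^\circ\to B^\circ$ are the same as linear maps $\Lie A\to\Lie B$. A \emph{family} is an $R$-flat coherent sheaf on $A_R$ with closed fibre in $\E_d(A)$. A derivation $D$ of $R$ gives a Kodaira-Spencer class $\kappa(D)\in\Ext^1_{A_R}(F,F)$.

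\begin{lemma}\label{families}
An equivalence $\Psi:\E_d(A)\to\E_d(B)$ induces an equivalence on families, and $R$-linear isomorphisms $\Ext^*_{A_R}(F,G)\cong\Ext^*_{B_R}(\Psi F,\Psi G)$. These are compatible with Yoneda products, with local homomorphisms of base rings, and with Kodaira-Spencer classes.
\end{lemma}

\proof Let $R$ be artinian. A family is an object $F$ of $\E_d(A)$ with an action of $R$, such that $M\mapsto F\otimes_RM$ is exact on finite $R$-modules. These tensor products are finite colimits, so they commute with $\Psi$.

The functor in Theorem \ref{chen}(b) comes from an exact functor of abelian categories. Hence $\Psi$ extends to a $\CC$-linear equivalence between the full subcategories generated by $\E_d$ in the enhanced derived categories of $A$ and $B$. The enhanced derived category of $A_R$ is the category of $R$-modules in that of $A$, so passing to $R$-modules gives the isomorphisms of $\Ext$ groups. They commute with restriction of scalars, hence by adjunction with base change of families.

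For general $R$ we pass to the limit, by Grothendieck's existence theorem and the theorem on formal functions. Finally, $\kappa(D)$ is the class of the base change along $1+\epsilon D:R\to R[\epsilon]$.\endproof

\noindent\textbf{Test sheaves. }
Fix a very ample line bundle $M$ on $A$, of class $\theta$. By a \emph{curve} we will mean a translate of a smooth complete intersection of $g-1$ divisors of $|nM|$, for some $n$. A curve $C$ has genus at least two, its tangent lines span $\Lie A$, and $\pi_1(C)\to\pi_1(A)$ is surjective. Its normal bundle $N_C$ and all the twists $N_C(-c)$, $c\in C$, are globally generated.

\begin{definition}
A \emph{system of length $k\le d$} consists of curves $C_1,\dots,C_k$ and line bundles $L_i$ on $C_i$ without cohomology, such that for every $I\subseteq\{1,\dots,k\}$:

\noindent (i) the sum map $\prod_{i\in I}C_i\to A$ is unramified; it is injective if $2|I|<g$, and injective outside a finite set if $2|I|=g$;

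\noindent (ii) $\dim\bigcap_{i\in I}Z(\widehat L_i)\le g-|I|$.

\noindent A \emph{test sheaf} is the convolution $T=L_1\star\dots\star L_d$ of a system of length $d$. A \emph{test family} over $R$ is a convolution of line bundles on translates $(C_i)_R+a_i$, with $a_i\in A(R)$, whose closed fibres form such a system.
\end{definition}

Thus $T=m_*\LL$, where $m:Y=\prod C_i\to A$ is the sum map and $\LL=\boxtimes L_i$. We have $T\in\E_d(A)$ by Theorem \ref{chen}(d), and the class of $[T]$ is a positive multiple of $\theta^{r}$. Since $Y$ has no vector fields, the stabilizer of $Z(T)$ in $A$ is finite.

A \emph{general} pair $(C,L)$ through $0$ will mean that $n$ is large and that $(C,L)$ is very general among the pairs with $0\in C$ and $\chi(L)=0$, relative to all data chosen before. The jet of such a curve at $0$, of any order fixed in advance, is general. At one point we will instead prescribe this jet, with a general tangent direction.

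\begin{lemma}\label{general}
Let $(C,L)$ be general through $0$, possibly with prescribed jet.

\noindent\emph{(a)} For a given morphism $W\to A_K$ of finite type, the preimage of $C\smallsetminus\{0\}$ has dimension at most $\dim W-g+1$.

\noindent\emph{(b)} Adding $(C,L)$ to a given system of length $k-1<d$ yields a system.
\end{lemma}

\proof Passing through a point of $A\smallsetminus\{0\}$ imposes $g-1$ conditions on $C$. This gives (a), since the complex points of a proper closed subset defined over $K$ lie in a proper closed subset defined over $\CC$.

For large $n$, containing a subscheme of length two of $A\smallsetminus\{0\}$ imposes $2g-2$ conditions. Let $H$ be the convolution of the given system. The solutions of $z+c=z'+c'$, with $z,z'\in Z(H)$ and $c\neq c'$ in $A$, depend on $g+2k-2$ parameters. Hence those with $c,c'\in C\smallsetminus\{0\}$ depend on at most $2k-g$, and by (a) there are none with $c\in C$ and $c'=0$. The directions tangent to $Z(H)$ form a set of dimension at most $2k-3$. The same count shows that $C$ is nowhere tangent to them. This proves (i), since subsystems are treated in the same way. For (ii), note that twisting $L$ by $\widehat A$ translates the divisor $Z(\widehat L)$.\endproof

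A \emph{general convolution of length $k$ through $x$} is $T=t_x(L_1\star\dots\star L_k)$, where the pairs $(C_i,L_i)$ are chosen successively general through $0$. By Lemma \ref{general}(a) and induction, $x$ has a single preimage in $\prod C_i$, and for a given closed set $W$
\begin{equation}\label{meet}
\dim\bigl((Z(T)\cap W)\smallsetminus\{x\}\bigr)\le\dim W+k-g.
\end{equation}
In particular supports of test sheaves separate points. Moreover $Z(T)$ contains no point $x+t$ with $t\neq0$ torsion, so its stabilizer is trivial.

\begin{lemma}\label{deform}
Let $T=m_*\LL$ be a test sheaf. Then $\End T=\CC$. Every deformation of $T$ over an artinian ring is of the form $\widetilde m_*\widetilde\LL$, for a deformation $(\widetilde Y,\widetilde m,\widetilde\LL)$ of $(Y,m,\LL)$ which it determines.
\end{lemma}

\proof Locally in the analytic topology $T$ is the direct sum of the structure sheaves of smooth branches, which meet in finitely many points. Since $d\ge2$, Lemma \ref{local}(a) shows that $\sExt^0$ and $\sExt^1$ between different branches vanish. So $\mathcal End(T)=m_*\OO_Y$. By induction on the length of the ring, a deformation is locally the direct sum of the structure sheaves of deformed branches. Then $\widetilde Y$ is the spectrum of its sheaf of endomorphisms.\endproof

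\noindent\textbf{The $g$-form of a family. }
Let $S$ be a smooth projective variety and $\F\in D^b(S\times A)$. Fix a generator of $H^g(\OO_A)$, and let $\omega(\F)\in H^0(\Omega^g_S)$ be its coefficient in the K\"unneth decomposition of $\ch\F$. The Chern character is the trace of the exponential of the Atiyah class (see \cite{bf}, \cite{km}). Therefore, at the generic point of $S$ and up to a non-zero constant,
\begin{equation}\label{trace}
\omega(\F)(D_1,\dots,D_g)=\mathrm{tr}\sum_{\sigma}\mathrm{sgn}(\sigma)\,\kappa(D_{\sigma(1)})\cdots\kappa(D_{\sigma(g)}).
\end{equation}

For $F\in\E_d(A)$ let $\omega_F\in\Lambda^g\g_A^\vee$ be the form of the family $\{\gamma F\}$ over $S=G_A$. Let $\Omega$ be a holomorphic volume form on $A$. Since $\ch F=[F]$, the form $\omega_F$ has bidegree $(r,d)$ on $\Lie A\oplus H^1(\OO_A)$, and up to a non-zero constant
\begin{equation}\label{integral}
\omega_F(v,\beta)=\int_{[F]}\iota_v\Omega\wedge\beta,\qquad v\in\Lambda^r\Lie A,\quad\beta\in H^{0,d}(A).
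\end{equation}
Put $V=\Lie A$ and identify $H^1(\OO_A)$ with $V$ by means of $\theta$, so that $\g_A=V\otimes\CC^2$. Let $x_i$ and $y_i$ be corresponding coordinates on the two copies of $V$. For a test sheaf, (\ref{integral}) is a non-zero multiple of
\begin{equation}\label{mixed}
\omega_\theta=\hbox{the coefficient of $s^rt^d$ in }\bigwedge_{i=1}^g(sx_i+ty_i).
\end{equation}
No non-zero vector of $\g_A$ contracts $\omega_\theta$ to zero.

\begin{lemma}\label{linear}
\emph{(a)} Let $2d<g$. Let $\mathfrak k\subseteq\g_A$ be a subspace of dimension at least $g$, such that $\omega_\theta$ vanishes whenever $d+1$ arguments lie in $\mathfrak k$. Then $\mathfrak k=H^1(\OO_A)$.

\noindent\emph{(b)} Let $2d=g$ and $h_A=1\otimes\mathrm{diag}(1,-1)$. The annihilator of $\omega_\theta$ in the Lie algebra $\mathfrak{gl}(\g_A)$ is $(\mathfrak{sl}(V)\otimes1)\oplus\CC h_A$.
\end{lemma}

\proof (a) The $g$-dimensional subspaces with this property form a closed subset of a Grassmannian, stable under the diagonal torus of $GL(V)\times GL_2$. It is enough to show that $H^1(\OO_A)$ is its only fixed point. A fixed point is spanned by coordinate vectors, indexed by a set $I$ in the first copy of $V$ and a set $J$ in the second, with $|I|+|J|=g$. The condition says that $|I\cap Q|+|J\smallsetminus Q|\le d$ for all $Q\subset\{1,\dots,g\}$ with $r$ elements. Averaging over $Q$ gives $r|I|+d|J|\le gd$. Since $r>d$, the set $I$ is empty.

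(b) The annihilator is $SL(V)$-stable, hence equal to $(\mathfrak{sl}(V)\otimes\mathfrak a)\oplus(1\otimes\mathfrak b)$ for subspaces $\mathfrak a,\mathfrak b\subseteq\mathfrak{gl}_2$. View $\omega_\theta$ as a symmetric tensor in $(\CC^{2\vee})^{\otimes g}$, namely the binary form $x^dy^d$. Then $\mathfrak b$ is the annihilator of this form, so $1\otimes\mathfrak b=\CC h_A$. Let $X\in\mathfrak a$, and apply $\mathrm{diag}(1,-1,0,\dots,0)\otimes X$. Since $d\ge2$, the contractions of the last $g-2$ factors of $\omega_\theta$ span $\mathrm{Sym}^2\CC^{2\vee}$. So $X\otimes1-1\otimes X$ kills this space, and $X$ is a scalar.\endproof

\section{Proof of Theorem \ref{formal}}

\noindent\textbf{Preliminaries: test sheaves in the middle dimension. }
The following lemma will be used twice. It replaces the vanishing of $\Ext$ groups by the vanishing of Yoneda products.

\begin{lemma}\label{middle}
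Let $2d=g$ and let $K\supseteq\CC$ be algebraically closed. Suppose that to each non-zero $F\in\E_d(A)$ we assign a Cohen-Macaulay sheaf $F'$ of pure dimension $d$ on $A_K$, with isomorphisms
\[\Ext^*(F,G)\otimes K\cong\Ext^*(F',G')\]
compatible with products. If $Z(T')=Z(T)_K$ for all test sheaves, then $[F']=[F]_K$ as cycles, for all $F$.
\end{lemma}

\proof By Riemann-Roch, $[F']\cdot[G']=[F]\cdot[G]$. Since $[T]^2>0$, it follows that $[T']=[T]_K$ for test sheaves. Hence $F$ and $F'$ have the same degree with respect to $\theta$, and it is enough to prove that $[F']\ge[F]_K$.

Let $Z_1$ be a component of $Z(F)$, with multiplicity $\mu$ in $[F]$ and $\mu'\ge0$ in $[F']$. Choose a smooth complex point $x$ of $Z_1$ lying on no other component of $Z(F)$ or $Z(F')$. We make the following choices, in this order.

First, let $H$ be a general convolution of length $d-1$ through $x$. By (\ref{meet}), $Z(H)$ meets $Z(F)\cup Z(F')$ only at $x$. Next, let $\sigma$ be a curvilinear scheme of length $\mu$ at $0$, with general tangent direction if $\mu>1$. The sheaf $H_\sigma=H\star\OO_\sigma$ belongs to $\E_{d-1}(A)$. Applying Theorem \ref{chen}(c) to a basis, we find $G\in\E_d(A)$ and a map $G\to H_\sigma$ such that
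\[\Ext^{d-1}(F,G)\to\Ext^{d-1}(F,H_\sigma)\]
is surjective. Finally, let $(C,L)$ be general with $\sigma\subset C$, and put $T=H\star L$. Then $Z(T)$ is smooth and transversal to $Z_1$ at $x$. Outside $Z(H)$ it meets $Z(F)$, $Z(F')$ and $Z(G')$ in finite sets, by Lemma \ref{general}(a).

By Lemma \ref{local}(c), the summand $E_x$ of $\Ext^d(F,T)$ has length $\mu$. So it is killed by $s^\mu$, where $s$ is a local equation of $Z(H)$ in $Z(T)$. The extension
\[0\to T\to H\star L(\sigma)\to H_\sigma\to0\]
identifies $H^{d-1}_x(H_\sigma)$ with the kernel of $s^\mu$ on $H^d_x(T)$. By Lemma \ref{local}(b), $E_x$ is therefore the image of $\Ext^{d-1}(F,H_\sigma)$. Hence each class of $E_x$ is a product $F\to G[d-1]\to T[d]$.

Since $d\geq 2$, every morphism $G'\to T'[1]$ vanishes outside $Z(H)$, by Lemma \ref{local}(a). So $E_x\otimes K$ injects into the summand at $x$ of $\Ext^d(F',T')$. That summand has dimension $\mu'$.\endproof

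\vskip0.3truecm\noindent\textbf{Proof of Theorem \ref{formal}. }
For a base ring $R$ and $\gamma\in G_A^\circ(R)$ we put
\[\Theta=\Theta_\gamma=\Psi\circ\gamma\circ\Psi^{-1}.\]
By Lemma \ref{families}, $\Theta$ acts on families on $B_R$ and on their $\Ext$ groups. It is $R$-linear, respects products, and is the identity modulo $\m$.

\noindent\textbf{Step 1.} \emph{There is a homomorphism $b:G_A^\circ\to B^\circ$ with the following property. For every test family $T$ on $B_R$, the sheaf $t_{-b(\gamma)}\Theta_\gamma T$ is a test family on the same curves.}

\proof We may assume that $R$ is artinian. Write $T=m_*\LL$, where $Y=\prod C_i$ is now a scheme over $R$. By Lemma \ref{deform}, $\Theta T=\widetilde m_*\widetilde\LL$ for some $\widetilde m:\widetilde Y\to B_R$. Let $\widetilde N$ be the normal bundle of $\widetilde m$. It has rank $r\geq 2$.

Put $V_i=H^0(N_{C_i})$ and choose an $R$-linear section of the surjection $\Ext^1(L_i,L_i)\to V_i$. Consider the composition
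\[\nu:V_i\to\Ext^1(L_i,L_i)\to\Ext^1(T,T)\buildrel\Theta\over\to\Ext^1(\Theta T,\Theta T)\to H^0(\widetilde Y,\widetilde N).\]
Modulo $\m$ it is induced by the natural surjection from the pullback of $N_{C_i}$ to the normal bundle of $m$. For $c\in C_i(R)$ let $V_i(-c)$ be the module of sections vanishing at $c$.

Let $x=(c_1,\dots,c_d)\in Y(R)$. A \emph{neighbour} of $T$ at $c_i$ is a test family $G$ obtained by replacing $(C_i,L_i)$ with a pair $(C',L')$, such that $c_i\in C'(R)$ and the closed fibres of $C_i$ and $C'$ have distinct tangents there. Let $x_0$ be the reduction of $m(x)$. We call $G$ \emph{clean at $x$} if $x_0$ has a single preimage under both sum maps, and the two supports have distinct tangent spaces at $x_0$. Near $x_0$ the closed fibres of the supports then meet along the divisor $D$ on which the $i$-th coordinate is fixed. A given neighbour is clean at general points of $D$. If $x_0$ has a single preimage under $m$, a general neighbour is clean at $x$.

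\noindent\emph{Claim. Let $G$ be a neighbour at $c_i$, clean at $x$. Near $x_0$ the scheme-theoretic support of $\Theta G$ cuts on $\widetilde Y$ a relative divisor $D_G$ lifting $D$, and $\nu(V_i(-c_i))$ vanishes on $D_G$.}

The natural maps $L_i\to\OO_{c_i}\to L'[1]$ give by convolution a class $\xi\in\Ext^1(T,G)$. On the closed fibre $\xi$ generates $\sExt^1$ at $x_0$. Since $\Ext^1(L_i,\OO_{c_i})$ is the fibre of $N_{C_i}$ at $c_i$, the product of $\xi$ with the image of $V_i(-c_i)$ is zero.

Locally $\Theta T=\OO/I$ and $\Theta G=\OO/J$. Choose generators $u,y_1,\dots,y_{r-1}$ of $I$, where $u$ cuts out $D$ on the closed fibre of $Z(G)$. The Koszul complex shows that $\sExt^1(\Theta T,\Theta G)$ is the annihilator of the $y_k$ in $\OO/(J,u)$. It contains the unit $\Theta\xi$. Thus $I+J=(J,u)$, which defines a relative divisor $D_G$, and we may assume that $y_k\in J$. Then
\[\sExt^*(\Theta T,\Theta G)=\OO_{D_G}\otimes\bigl(\partial_u\wedge\Lambda^*\langle\partial_{y_1},\dots,\partial_{y_{r-1}}\rangle\bigr),\]
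and $\widetilde N$ acts by exterior product. Therefore, along $D_G$, the sections in $\nu(V_i(-c_i))$ lie in the line subbundle $\ell_G=\langle\partial_u\rangle$ of $\widetilde N$. At $x_0$ this line is spanned by the tangent to $C'$.

Put $G_0=G$. Choose general neighbours $G_1,\dots,G_r$ at $c_i$, and local sections $\eta_j$ of $\widetilde N^\vee|_D$ killing $\ell_{G_j}$, such that any $r$ of $\eta_0,\dots,\eta_r$ form a basis at $x_0$. We show by induction on the length of $R$ that the divisors $D_{G_j}$ coincide and that $\nu(V_i(-c_i))$ vanishes on them. Assume this modulo a non-zero element $\epsilon\in\m$ with $\m\epsilon=0$. Let $s$ be an equation of $D_{G_0}$, and write
\[D_{G_j}=\{s=\epsilon w_j\},\qquad\nu(v)=s\,\nu'(v)+\epsilon\,\rho(v)\quad\hbox{for }v\in V_i(-c_i),\]
with $w_0=0$. On $D$ we get $\eta_j\rho(v)=-w_j\eta_j\nu'(v)$. The sections $\nu'(v)$ generate $\widetilde N$ at $x_0$. Up to a factor there is a unique relation $\sum\alpha_j\eta_j=0$, and its coefficients are units. It follows that $\sum\alpha_jw_j\eta_j=0$. Hence all $w_j$ equal $w_0=0$ on $D$, and $\rho(v)|_D=0$. This proves the Claim.

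Let $\mathcal V_i$ be the kernel of the evaluation map from $V_i\otimes\OO_Y$ onto the pullback of $N_{C_i}$. Let $\Delta\subset Y\times_R\widetilde Y$ be the zero scheme of $\nu:\bigoplus\mathcal V_i\to\widetilde N$. Its closed fibre is the diagonal, because the bundles $N_{C_i}(-c)$ are globally generated. So both projections of $\Delta$ are closed immersions.

Take $x\in Y(R)$ such that $x_0$ has a single preimage. Intersecting the $d$ divisors given by the Claim, one for each $i$, we get $\tilde x\in\widetilde Y(R)$ with $(x,\tilde x)\in\Delta(R)$. Such points $x$ are schematically dense, so $\Delta\cong Y$. By flatness $\Delta$ is the graph of an isomorphism $Y\cong\widetilde Y$. By the rigidity lemma, $\widetilde m=m+b_T$ for some $b_T\in B^\circ(R)$. This element is unique, since $Y$ has no infinitesimal automorphisms. Since $H^1(\OO_Y)=\bigoplus H^1(\OO_{C_i})$, the bundle $\widetilde\LL$ is still an exterior product. So $\Theta T$ is a test family.

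Next we show that $b_T=b_G$ for every neighbour $G$. By induction $b_T-b_G=\epsilon w$ with $w\in\Lie B$. By the Claim, $m(x)+b_T$ lies on the support of $\Theta G$ whenever $G$ is clean at $x$. So $w$ is tangent to $Z(G)$ at the general point of $D$, and by symmetry it is tangent to $Z(T)$. Thus $w$ is tangent to $D$, which is a product of curves of genus at least two. Hence $w=0$.

Suppose that the sum maps of two test families take the same value on two $R$-points. We can recentre the curves so that these points have the same coordinates. Replacing the curves one at a time by general ones then joins the two families by a chain of neighbours. So $b_T$ is a function of $m(x)\in B(R)$, and this function is constant on all translates of $C_1(R)$. The differences of points of $C_1(R)$ generate $B(R)$. Hence $b_T=b(\gamma)$ does not depend on $T$. It is functorial in $R$, and it is additive because $\Theta_{\gamma+\gamma'}T\cong\Theta_\gamma\Theta_{\gamma'}T$.\endproof

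\noindent\textbf{Step 2.} \emph{For all $F\in\E_d(A)$ and $\gamma\in G_A^\circ(R)$ we have, as closed subsets of $B_R$,}
\begin{equation}\label{support}
Z(\Psi(\gamma F))=Z(\Psi F)_R+b(\gamma).
\end{equation}

\proof It is enough to treat the universal case $R=\widehat\OO_{G_A,0}$. If $2d=g$, Lemma \ref{middle} applies on $B$ to the assignment $G\mapsto(t_{-b(\gamma)}\Theta G_R)_K$. It gives (\ref{support}) over $K$, hence over $R$ by flatness.

Let $2d<g$. The complement of the closed fibre in $B_R$ is a Jacobson scheme, and its closed points come from arcs. So we may assume that $R=\CC[[t]]$ and test (\ref{support}) on the generic points of sections $y\in B(R)$. Put $G=(\Psi F)_R$, and let $T$ be a general test sheaf on $B$ through $0$. By (\ref{meet}) and Lemma \ref{local}(b),
\[y\in Z(G_K)\iff\Ext^d(G,t_yT)\otimes K\ne0.\]
By Step 1 the support of $\Theta(t_yT)$ is $Z(T)+y+b(\gamma)$. So, for the same reason,
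\[y+b(\gamma)\in Z((\Theta G)_K)\iff\Ext^d(\Theta G,\Theta(t_yT))\otimes K\ne0.\]
The two $\Ext$ groups are isomorphic.\endproof

We also write $b:\g_A\to\Lie B$ for the linear map. When $2d=g$, Steps 1 and 2 apply to $\Phi_B\circ\Psi$ as well. The Fourier-Mukai transform exchanges translations and twists. So in this case we get a homomorphism $\psi:G_A^\circ\to G_B^\circ$, with first component $b$, such that both $\psi(\gamma)^{-1}\Psi(\gamma F)$ and its transform have constant support.

\noindent\textbf{Step 3.} \emph{Let $F\in\E_d(A)$ with $\End F=\CC$.}\\
(a) \emph{$\omega_F$ vanishes whenever $d+1$ arguments lie in $\ker b$.}\\
(b) \emph{If $2d=g$, then $\omega_F$ is a non-zero multiple of $\psi^*\omega_{\Psi F}$.}

\proof Let $R=\widehat\OO_{G_A,0}$ and let $\gamma$ be the universal point. The elements of $\g_A$ act as derivations of $R$, hence of $K$. Put $\gamma'=(b(\gamma),0)$ in case (a) and $\gamma'=\psi(\gamma)$ in case (b). Write $\Psi(\gamma F)_K=\gamma'F'$.

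Choose a smooth projective $S$ with $\CC(S)\subset K$, such that $\gamma$ and $\gamma'$ come from morphisms on $S$, and $F'$ comes from a sheaf $\F'$ on $S\times B$. For both $(\gamma F)_K$ and $\gamma'F'$ the trace is an isomorphism $\Ext^g\cong K$, by Serre duality. Therefore (\ref{trace}) and Lemma \ref{families} give
\begin{equation}\label{compare}
\omega_F=u\cdot\omega(\gamma'\F')|_{\g_A}\qquad\hbox{for some }u\in K^*.
\end{equation}

We compute modulo the ideal $\mathcal I=\bigoplus_{q>0}H^{p,q}(S)\otimes H^*(B)$, which is stable under the action of $\gamma'$. Recall that the classes supported in codimension $k$ have Hodge types $(i,j)$ with $i,j\ge k$ (\cite{deligne}, Corollaire 8.2.8). The class $\ch\F'$ vanishes on $S_0\times(B\smallsetminus Z(\Psi F))$ for a dense open set $S_0\subseteq S$. Hence, modulo $\mathcal I$, its components lie in the spaces
\[H^{k,0}(S)\otimes H^{i,i+k}(B),\qquad i\ge r.\]
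In particular $k\le d$. In case (a), $\omega(\gamma'\F')$ is therefore a sum of products of a form of degree at most $d$ with a form pulled back from $B$ by $b(\gamma)$. With (\ref{compare}) this proves (a).

In case (b) the same argument applies to the transform of $\F'$. The cohomological Fourier transform maps $H^{i,j}(B)$ isomorphically to $H^{g-j,g-i}(\widehat B)$. So we also have $g-i-k\ge d$, which forces $k=0$. Thus $\ch\F'\equiv1\otimes\ch(\Psi F)$ modulo $\mathcal I$, and $\omega(\gamma'\F')=\gamma'^*\omega_{\Psi F}$. Now (\ref{compare}) gives (b).\endproof

\noindent\textbf{Step 4.} \emph{Conclusion of the proof for $2d<g$. }
Apply Step 3(a) to a test sheaf on $A$. By Lemma \ref{linear}(a), $\ker b=H^1(\OO_A)$. So $\phi=b|_{\Lie A}$ is an isomorphism, and Theorem \ref{formal} follows from (\ref{support}).

\noindent\textbf{Step 5.} \emph{Conclusion of the proof for $2d=g$. }
Step 3(b), applied to a test sheaf on $A$, shows that $\psi$ is injective on Lie algebras. We use it to identify $\g_A$ with $\g_B$. It is enough to prove that $h_A=\pm h_B$. Indeed $\psi$ then maps $\Lie A$ isomorphically to $\Lie B$ or to $\Lie\widehat B$, and we conclude by (\ref{support}) for $\Psi$ or for $\Phi_B\circ\Psi$. Assume that $h_A\ne\pm h_B$.

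All the forms $\omega_{\Psi F}$ have bidegree $(d,d)$, so they are annihilated by $h_B$. By Step 3(b) and Lemma \ref{linear}(b), $h_B=X\otimes1+c\,h_A$ with $X\in\mathfrak{sl}(\Lie A)$. The equation $h_B^2=1$ gives $cX=0$, hence $c=0$. Thus $h_B$ acts by $X$ on $\Lie A$ and by an operator $\widehat X$ on $H^1(\OO_A)$, and $\theta X=\widehat X\theta$. This holds for every very ample class $\theta$, hence for every divisor class. Taking classes pulled back from quotients of $A$, we obtain:

\noindent(*) \emph{$X$ preserves the Lie algebra of every abelian subvariety of $A$.}

Now let $F$ be such that $\Psi F$ is a test sheaf on $B$, and write $\g_B=\Lie B\otimes\CC^2$. By the same argument, $h_A$ is induced by a traceless involution of $\Lie B$. Let $U$ and $U'$ be its eigenspaces, both of dimension $d$. Then
\[\Lie A=U\otimes\CC^2,\qquad H^1(\OO_A)=U'\otimes\CC^2,\qquad X=1_U\otimes\mathrm{diag}(1,-1).\]
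Regard $\omega_F$ as a pairing between $\Lambda^d\Lie A$ and $\Lambda^dH^1(\OO_A)$. Formula (\ref{mixed}) on $B$, in a basis adapted to $U\oplus U'$, shows that this pairing has rank $d+1$. It also shows that it is invariant under $SL(U)$, which acts only on the first variable.

On the other hand, taking $\beta=\overline{\iota_v\Omega}$ in (\ref{integral}), we see that the left kernel consists of those $v$ such that $\iota_v\Omega$ vanishes on $Z(F)$. Therefore the linear forms $v\mapsto\Omega(v\wedge\Lambda^dT_zZ(F))$, for $z$ a smooth point, are $SL(U)$-invariant and span a space of dimension $d+1$. It follows that $T_zZ(F)=U\otimes\ell_z$ for a line $\ell_z\subset\CC^2$, and that at least $d+1\ge3$ different lines occur.

In suitable linear coordinates $(u,w)\in U\oplus U$, the set $Z(F)$ is locally a graph with $dw=\lambda\,du$ for a function $\lambda$. Then $d\lambda\wedge du_i=0$ for all $i$, and $\lambda$ is constant because $d\ge2$. So every component of $Z(F)$ is a translate of an abelian subvariety. By (*), three different lines are stable under $\mathrm{diag}(1,-1)$, which is absurd.\qed

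\section{Application to reconstruction: Theorem \ref{main}}

We normalize $\Psi$ as in Theorem \ref{formal}, and write $Z'(F)=Z(\Psi F)$. For a point $z\in B(K)$ and a derivation $\partial$ of $K$, we denote by $\partial z\in\Lie B\otimes K$ the derivative of $z$. It is additive in $z$, and commuting derivations satisfy $\partial\partial'z=\partial'\partial z$.

\vskip0.3truecm\noindent\textbf{Proof of Theorem \ref{main}. }
Uniqueness is clear, since supports separate points. Let $T$ be a test sheaf on $A$ and $x\in Z(T)$. Recentring the curves, write $T=t_x(L_1\star\dots\star L_d)$ with $0\in C_i$. Let $T^*=t_x(L_1'\star\dots\star L_d')$ be a general test sheaf through $x$, on curves $C_i'$. Let $c_i(s_i)$ and $c_i'(s_i')$ be formal parametrizations of $C_i$ and $C_i'$ at $0$. We view them as points over $R=\CC[[s_1,s_1',\dots,s_d,s_d']]$, and put $c=\sum c_i$ and $c'=\sum c_i'$.

\noindent\textbf{Step 1.} \emph{There is $y\in B(\CC)$ such that $y+\phi(c)\in Z'(T)$ and $y+\phi(c')\in Z'(T^*)$.}

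\proof Let $T_i$ be the test sheaf obtained from $T$ by replacing $L_i$ with $L_i'$. The convolution of the natural maps $t_{-c_i}L_i\to\OO_0\to t_{-c_i'}L_i'[1]$ is a class
\[e:t_{-c}T\to\OO_x\to t_{-c'}T^*[d].\]
It is non-zero over $K$, by (\ref{meet}) and Lemma \ref{local}(b). For each $i$ it factors through $t_{-c+c_i-c_i'}T_i[1]$.

By Theorem \ref{formal}, the source and target of $\Psi e$ have supports $Z'(T)-\phi(c)$ and $Z'(T^*)-\phi(c')$. For a common point $y$ over $K$, put $z=y+\phi(c)$ and $z'=y+\phi(c')$. Let $\partial_i,\partial_i'$ be the partial derivatives, let $W_i$ be their $K$-span, and let $\pi_i$ be the projection of $W=\bigoplus W_i$ onto $W_i$. The differential $J:W\to\Lie B\otimes K$ of $z-z'=\phi(c-c')$ is given by
\[J\partial_i=\tau_i:=\phi(\partial_ic_i),\qquad J\partial_i'=\tau_i':=-\phi(\partial_i'c_i').\]
It is injective, because the $C_i'$ are general. So $\phi(c-c')$ has transcendence degree at least $2d=\dim(Z'(T)\times Z'(T^*))$ over $\CC$. It follows that the two supports meet in a finite set.

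By Lemma \ref{local}(b) we can choose $y\in B(K)$ at which the stalk of $\Psi e$ is non-zero. Then $y$ lies on the support of each sheaf through which $\Psi e$ factors. Hence
\[z\in Z'(T),\qquad z'\in Z'(T^*),\qquad z-\phi(c_i-c_i')\in Z'(T_i),\]
and the differentials of all these points have rank at most $d$. Since $dz-dz'=J$, we have $dz=JE$, where $E$ and $1-E$ have rank $d$. So $E$ is an idempotent of $W$. Moreover $E-\pi_i$ has rank at most $d$.

Let $a_i=\dim(\im E\cap W_i)$ and $k_i=\dim\pi_i(\ker E)$. Since $E$ and $\pi_i$ are idempotents,
\[\ker(E-\pi_i)=(\ker E\cap\ker\pi_i)\oplus(\im E\cap W_i).\]
Therefore $a_i\ge k_i$. As $\sum a_i\le d\le\sum k_i$, these are all equalities. So $\im E$ and $\ker E$ are sums of subspaces of the $W_i$, and $E$ preserves each $W_i$. Write
\[\partial_iz=p_i\tau_i+q_i\tau_i',\qquad\partial_i'z=p_i'\tau_i+q_i'\tau_i'.\]
The four vectors $\tau_i,\partial_i\tau_i,\tau_i',\partial_i'\tau_i'$ are linearly independent, because $C_i$ has non-constant tangent direction, $C_i'$ is general and $g\ge4$. The identity $\partial_i'\partial_iz=\partial_i\partial_i'z$ thus gives $q_i=p_i'=0$. So $E$ is diagonal, with entries $p_i,q_i'\in\{0,1\}$.

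We claim that $q_i'=0$. A very general formal one-parameter subgroup of $B$ is Zariski dense. By noetherianity there is $j$ such that no translate of its $j$-jet is contained in $Z'(T)$. Since $Z'(T)$ is projective, this is an open condition on $j$-jets. As $C_i'$ was chosen general after $T$, the condition holds for the image under $-\phi$ of the jet of $C_i'$ at $0$. Hence it holds over $K$ for the jet of $C_i'-c_i'$. If $q_i'=1$, then $\partial_i'(z+\phi(c_i'))=0$. The Taylor homomorphism $\exp(\epsilon\partial_i'):K\to K[[\epsilon]]$ then takes $z$ to the arc
\[z-\phi\bigl(c_i'(s_i'+\epsilon)-c_i'(s_i')\bigr),\]
which must lie in $Z'(T)$. This is a contradiction.

Since $E$ has rank $d$, all $p_i$ are equal to $1$. Therefore $dy=0$, that is, $y\in B(\CC)$.\endproof

\noindent\textbf{Step 2.} \emph{The graph of $\phi$ is the Lie algebra of an abelian subvariety $\Gamma\subset A\times B$. Let $p:\Gamma\to A$ and $q:\Gamma\to B$ be the two isogenies, and put $\Gamma(Z)=q(p^{-1}Z)$. Then}
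\begin{equation}\label{contains}
y+\Gamma(Z(T)-x)\subseteq Z'(T),\qquad y+\Gamma(Z(T^*)-x)\subseteq Z'(T^*).
\end{equation}

\proof The point $z=y+\phi(c)$ is generic on a component of $Z'(T)$. The tangent space there is spanned by the $\tau_i$. The Gauss map of $\prod C_i\to A$ is finite, because the canonical bundle of $\prod C_i$ is ample. Hence $c$ is algebraic over $\CC(z)$, and the Zariski closure $\Sigma$ of $(c,\phi(c))$ in $A\times B$ has dimension $d$.

The variety $\Sigma$ contains the origin, and its tangent spaces at smooth points span the graph of $\phi$. So this graph is the Lie algebra of the abelian subvariety $\Gamma$ generated by $\Sigma$. Since $\pi_1(C_1)\to\pi_1(A)$ is surjective, $p^{-1}(Z(T)-x)$ is irreducible, hence equal to $\Sigma$. This gives the first inclusion, and the second is proved in the same way.\endproof

\noindent\textbf{Step 3.} \emph{Conclusion of the proof for $2d=g$. }
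The stabilizer of $Z(T^*)$ is trivial and $p$ is injective on $\ker q$. Hence $q$ is birational on the irreducible variety $p^{-1}Z(T^*)$. By (\ref{contains}), the class of $[\Psi T^*]$ is $q_*p^*[T^*]$ plus an effective class. Effective cycles on an abelian variety intersect non-negatively, and $\Psi$ preserves the Euler form. Therefore
\[[T^*]^2=[\Psi T^*]^2\ge\deg p\cdot\deg q\cdot[T^*]^2>0.\]
So $\Gamma$ is the graph of an isomorphism $\phi:A\to B$.

The same computation for $T$, whose class is a multiple of $\theta^d$, shows that the first inclusion in (\ref{contains}) is an equality. Thus for every test sheaf there is $u\in B$ with
\[Z'(T)=\phi(Z(T))+u.\]
By (\ref{contains}), $u$ can be chosen to work also for a general $T^*$ through any given point $x\in Z(T)$. When $Z(T)$ has trivial stabilizer, $u$ is unique. Hence all test sheaves through $x$ with trivial stabilizer give the same element $u(x)$, and $u(x)$ works for every test sheaf through $x$.

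The function $u(x)$ is constant on all translates of $Z(T^*)$. Since these generate $A$, it is constant. Put $f=\phi+u$ and identify $B$ with $A$ by means of $f$. Lemma \ref{middle}, with $K=\CC$, gives $Z'(F)=f(Z(F))$ for all $F$.

\noindent\textbf{Step 4.} \emph{Conclusion of the proof for $2d<g$. }
The set $P(T,x)$ of points $y$ satisfying the first inclusion in (\ref{contains}) is finite, because $Z(T)$ has finite stabilizer.

\noindent\emph{Claim. There is $y\in P(T,x)$ with the following property: if $F\in\E_d(A)$ and $Z'(F)$ meets $y+\Gamma(0)$, then $x\in Z(F)$.}

\proof Otherwise, taking a direct sum, we find $F$ such that $x\notin Z(F)$ and $Z'(F)$ meets $y+\Gamma(0)$ for every $y\in P(T,x)$. Let $T^*$ be general through $x$. By (\ref{meet}) its support is disjoint from $Z(F)$. So $\Ext^*(F,t_aT^*)=0$ for every point $a$ of $A^\circ$.

By (\ref{contains}), a component $Z_1$ of $Z'(F)$ meets a component $Z_2$ of $Z'(T^*)$ which is a translate of $\Gamma(Z(T^*))$. The tangent lines of each $C_i'$ span $\Lie A$, so general tangent spaces of $Z_1$ and $Z_2$ are independent. Thus $Z_1-Z_2$ has dimension $2d$, and it contains $0$.

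Let $R$ be the quotient of $\widehat\OO_{Z_1-Z_2,0}$ by a minimal prime, and let $\phi(a)\in B^\circ(R)$ be the tautological point. It has transcendence degree $2d$. So over $K$ the sets $Z'(F)$ and $Z'(T^*)+\phi(a)$ have finite non-empty intersection. By Theorem \ref{formal} and Lemma \ref{local}(b), $\Ext^d(\Psi F,\Psi(t_aT^*))\ne0$. This contradicts Lemma \ref{families}.\endproof

Let $y$ be as in the Claim and let $y_1\in y+\Gamma(0)$. The Claim for $\Psi^{-1}$ gives a point $x_1\in A$ such that, for all $F$,
\[x_1\in Z(F)\ \Longrightarrow\ y_1\in Z'(F)\ \Longrightarrow\ x\in Z(F).\]
Supports separate points. Hence $x_1=x$, the three conditions are equivalent, and $y_1$ is determined by $x$. We denote it $f(x)$. By symmetry $f$ is a bijection, and $Z'(F)=f(Z(F))$ for all $F$. Moreover $\Gamma(0)=0$, so $\Gamma$ is the graph of an isogeny $\phi:A\to B$. Since $f(x)\in P(T,x)$, we have
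\[f(x)+\phi(Z(T)-x)\subseteq f(Z(T))\]
for every test sheaf $T$ and every $x\in Z(T)$.

It remains to see that $f$ is algebraic. Let $x,x'\in A$ with $\phi(x)\ne\phi(x')$, and put
\[x''=f^{-1}\bigl(f(x)+\phi(x'-x)\bigr).\]
Then $x''\ne x$, and $x''$ lies on the support of every test sheaf whose support contains $x$ and $x'$. Suppose that $x''\ne x'$. Take a curve $C_1$ containing $x$ and $x'$ but not $x''$, and general curves $C_2,\dots,C_d$ through $0$. By Lemma \ref{general} we get a test sheaf whose support contains $x$ and $x'$ but not $x''$, a contradiction.

Hence $x''=x'$, and $f-\phi$ is constant. Being bijective, $f$ is an isomorphism.\qed

\end{document}
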